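\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\N}{\mathbb{N}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\kk}{{\bf k}}
\newcommand{\pnk}{\mathbb{P}^{n_1}\times\cdots\times\mathbb{P}^{n_k}}
\newcommand{\um}{\underline{m}}
\newcommand{\bi}{\underline{i}}
\newcommand{\bj}{\underline{j}}
\newcommand{\port}{\operatorname{port}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The multi-graded Macaulay problem]
{The multi-graded Macaulay problem and ACM sets of points in $\pnk$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
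Macaulay's Theorem describes the Hilbert functions of standard graded
algebras by inequalities between consecutive values. We determine the
standard $\N^k$-graded polynomial rings for which such a description
exists. If at most one of the $k$ groups of variables has more than one
member, then Macaulay's inequalities and monotonicity suffice. In every
other case, beginning with the bigraded ring $\kk[x_0,x_1,y_0,y_1]$,
recognizing Hilbert functions is NP-complete. For that ring it remains
NP-hard if an error of $d^{2-\varepsilon}$ is allowed in every value,
where $d$ bounds the degrees. The same dichotomy holds for the Hilbert
functions of arithmetically Cohen--Macaulay sets of points in $\pnk$.
We also prove, unconditionally, that no conditions on a bounded number
of values at a time characterize bigraded Hilbert functions, and that
the bigraded Hilbert schemes of $\kk[x_0,x_1,y_0,y_1]$ can have
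arbitrarily many connected components.
\end{abstract}

\maketitle

\section{Introduction}

The classification of the Hilbert functions of points in $\pr^n$, due to
Geramita, Maroscia and Roberts \cite{GMR}, rests on Macaulay's
classification \cite{Ma} of the Hilbert functions of graded algebras.
In \cite{VT1} Van Tuyl asked for a classification for points in $\pnk$,
and pointed to the lack of a multi-graded version of Macaulay's Theorem
as an obstacle. He later showed \cite{VT2} that for arithmetically
Cohen--Macaulay (ACM) sets of points the two problems are equivalent.

Let $\um=(m_1,\ldots,m_k)$ be a tuple of positive integers. Let $R_{\um}$
be the $\N^k$-graded polynomial ring over a field $\kk$ with $m_i$
variables of degree $e_i$, the $i^{th}$ standard basis vector. The
multi-graded Macaulay problem is the following.

\begin{question}\label{question}
Which functions $H:\N^k\to\N$ are Hilbert functions of quotients of
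$R_{\um}$ by $\N^k$-homogeneous ideals?
\end{question}

Earlier work reduces this question to special monomial ideals.
Bj\"orner, Frankl and Stanley \cite{BFS} showed that compressed colored
multicomplexes suffice. Aramova, Crona and De Negri \cite{ACD} showed
that every bigraded Hilbert function comes from a bilex ideal, and they
derived bounds on its growth. These bounds are not sufficient. For
$\um=(2,2)$, Favacchio \cite{Fa} proved that $H$ is a Hilbert function if
and only if there is a compatible family of partitions, one of each
number $H(i,j)$. Unlike Macaulay's criterion, this one requires a search
among exponentially many families. In the related setting of colored
simplicial complexes, Frohmader \cite{Fr} showed that, in a precise
sense, color-shifting is the most that one can assume.

We show that the search cannot be removed unless $\mathrm{P}=\mathrm{NP}$,
even if one asks only for an approximate answer. A {\em table of size
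$d$} is a function $\N^k\to\N$ that vanishes outside $\{0,\ldots,d\}^k$.
It is given by listing its $(d+1)^k$ values on this box.

\begin{theorem}\label{main}
Let $R=\kk[x_0,x_1,y_0,y_1]$ with $\deg x_i=(1,0)$ and $\deg y_i=(0,1)$.
\begin{enumerate}
\item[$(i)$] It is NP-complete to decide whether a table is the Hilbert
function of a bigraded quotient of $R$.
\item[$(ii)$] For every fixed $\varepsilon>0$, it is NP-hard to
distinguish the tables $H$ of size $d$ that are such Hilbert functions
from those that satisfy
\[
\max_{0\le i,j\le d}\left|H(i,j)-H_{R/I}(i,j)\right|>d^{2-\varepsilon}
\quad\text{for every bihomogeneous ideal $I$.}
\]
\end{enumerate}
\end{theorem}

The values in $(ii)$ are at most $(d+1)^2$, so the exponent $2$ cannot be
raised. The ring $R$ is the smallest one not covered by Macaulay's own
theorem, and so we obtain a complete dichotomy.

\begin{theorem}\label{dichotomy}
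Fix $\um$ with $m_1\ge\cdots\ge m_k$.
\begin{enumerate}
\item[$(i)$] If $k=1$ or $m_2=1$, then the Hilbert functions of quotients
of $R_{\um}$ are characterized by inequalities between neighbouring
values, and tables can be tested in polynomial time.
\item[$(ii)$] If $m_2\ge2$, then it is NP-complete to decide whether a
table is the Hilbert function of a quotient of $R_{\um}$.
\end{enumerate}
\end{theorem}

Part $(i)$ is a routine consequence of Macaulay's Theorem. Part $(ii)$
excludes more than a fast algorithm. Suppose that the Hilbert functions
were characterized by a family of inequalities, however large, in which
each member has a short description and can be checked in polynomial
time. A violated inequality would certify that a table is not a Hilbert
function, and it would follow that $\mathrm{NP}=\mathrm{coNP}$. The same
dichotomy holds for ACM sets of points, with $\pr^2\times\pr^2$ as the
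first hard case (cf.\ Corollary~\ref{acm}). Sets of points that are not
ACM are not treated here.

Our construction also has consequences that need no hypothesis from
complexity theory.

\begin{theorem}\label{unconditional}
Let $R$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item[$(i)$] For every $s$ there is a table that is not the Hilbert
function of a quotient of $R$, but that agrees with such a Hilbert
function on any given set of $s$ bidegrees.
\item[$(ii)$] Let $\kk$ be algebraically closed of characteristic zero.
For every $n$ there is a table of size $O(n^4)$ whose bigraded Hilbert
scheme has at least $2^n$ connected components.
\end{enumerate}
\end{theorem}

The Hilbert scheme in $(ii)$ is that of Haiman and Sturmfels \cite{HS}.
For the standard grading it is connected \cite{Ha,Pa}. Disconnected
multi-graded Hilbert schemes were found by Santos \cite{Sa} in the toric
setting and, for a fixed Hilbert polynomial on $\pr^2\times\pr^1$, by
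Cid-Ruiz \cite{CR}.

The proofs use partitions and their conjugates. After compression, the
monomials outside an ideal form one Ferrers diagram in each bidegree. We
choose $H$ so that it bounds the number of cells of one of these diagrams
in many vertical and horizontal strips. The bounds are imposed at
incomparable bidegrees, so they do not interfere with each other. We then
show that it is hard to decide whether a diagram can meet such bounds.
The concavity of the partial sums of a partition keeps two complementary
literals from both being true, and passing to the conjugate partition
produces a disjunction. The number of variables is always four. This
distinguishes our problem from that of computing the Hilbert function of
a given ideal, which is NP-hard when the number of variables grows
\cite{BS}.

The paper is organized as follows. Section~2 contains the easy half of
Theorem~\ref{dichotomy} and the translation into Ferrers diagrams.
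In Section~3 we encode a Boolean formula by strip conditions on a
partition and its conjugate. In Section~4 we encode strip conditions by a
bigraded Hilbert function. In Section~5 we prove the theorems above and
apply them to points.

The field $\kk$ is arbitrary unless we say otherwise.

\section{Multi-graded rings, Hilbert functions, and Ferrers diagrams}

The results of this section are known or elementary. We include proofs in
order to fix our conventions.

Let $\N=\{0,1,2,\ldots\}$, and order $\N^k$ componentwise. All ideals are
$\N^k$-homogeneous. The {\em Hilbert function} of $R_{\um}/I$ is
$H_{R_{\um}/I}(\bi)=\dim_{\kk}(R_{\um}/I)_{\bi}$. It does not change when
$I$ is replaced by an initial ideal. Hence the answer to
Question~\ref{question} does not depend on $\kk$.

\begin{lemma}\label{inNP}
For fixed $\um$, the problem of deciding whether a table is the Hilbert
function of a quotient of $R_{\um}$ is in NP.
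\end{lemma}

\begin{proof}
The number of monomials with degree in $\{0,\ldots,d\}^k$ is polynomial in
$d$. A certificate is a set of such monomials that is closed under taking
divisors and has the prescribed number of elements in each degree.
\end{proof}

Write $c^{\langle i\rangle}$ for Macaulay's bound on the value in degree
$i+1$ of a Hilbert function whose value in degree $i$ is $c$.

\begin{proposition}\label{easy}
Let $\um=(m,1,\ldots,1)$. A function $H:\N\times\N^{k-1}\to\N$ is the
Hilbert function of a quotient of $R_{\um}$ if and only if the following
hold for all $\bj\in\N^{k-1}$:
\begin{enumerate}
\item[$(i)$] $H(0,\bj)\le1$, $H(1,\bj)\le mH(0,\bj)$, and
$H(i+1,\bj)\le H(i,\bj)^{\langle i\rangle}$ for $i\ge1$;
\item[$(ii)$] $H(i,\bj+e_l)\le H(i,\bj)$ for all $i$ and all
$1\le l\le k-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $R_{\um}=S[z_1,\ldots,z_{k-1}]$ with $S=\kk[x_1,\ldots,x_m]$. The
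ideals of $R_{\um}$ are the sums $\bigoplus J_{\bj}z^{\bj}$, where the
$J_{\bj}$ are graded ideals of $S$ with $J_{\bj}\subseteq J_{\bj+e_l}$.
So the conditions are necessary. Conversely, by $(i)$ and Macaulay's
Theorem there is a lex ideal $J_{\bj}$ such that $S/J_{\bj}$ has Hilbert
function $H(\,\cdot\,,\bj)$. By $(ii)$ these lex ideals are nested.
\end{proof}

From now on $R=\kk[x_0,x_1,y_0,y_1]$. We call $(a,b)\in\N^2$ the
{\em cell} in {\em column} $a$ and {\em row} $b$, and we put
\[
B(p,q)=\{(a,b)\in\N^2 \mid a<p,\ b<q\}.
\]
A {\em (Ferrers) diagram} is a finite set $\lambda$ of cells that contains,
along with any cell, all smaller cells. Its column heights form a
partition, and its row lengths form the conjugate partition. Their
partial sums are
\[
P_\lambda(x)=\#\{(a,b)\in\lambda\mid a<x\},\qquad
Q_\lambda(y)=\#\{(a,b)\in\lambda\mid b<y\}.
\]
The column heights are weakly decreasing, so
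\begin{equation}\label{concave}
P_\lambda(x-t)+P_\lambda(x+t)\le 2P_\lambda(x)\qquad(0\le t\le x).
\end{equation}
The cells in rows $b\ge y$ are counted by adding up the excess of each
column height over $y$, as long as this excess is positive. Therefore
\begin{equation}\label{legendre}
|\lambda|-Q_\lambda(y)=\max_{x\in\N}\,\bigl(P_\lambda(x)-xy\bigr).
\end{equation}

For $p,q\ge1$ we identify the cell $(a,b)\in B(p,q)$ with the monomial
\[
x_0^{p-1-a}x_1^{a}\,y_0^{q-1-b}y_1^{b}
\]
of degree $(p-1,q-1)$.

\begin{definition}
A {\em Ferrers system} is a family of diagrams
$\lambda(p,q)\subseteq B(p,q)$, for $p,q\ge1$, such that
\begin{equation}\label{nested}
\lambda(p',q')\cap B(p,q)\subseteq\lambda(p,q)
\quad\text{whenever }(p,q)\le(p',q').
\end{equation}
\end{definition}

The next result is a restatement of the theorems of \cite{ACD} and
\cite{Fa} mentioned in the introduction.

\begin{proposition}\label{ferrers}
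A function $H:\N^2\to\N$ is the Hilbert function of a quotient of $R$ if
and only if there is a Ferrers system with $|\lambda(p,q)|=H(p-1,q-1)$ for
all $p,q\ge1$.
\end{proposition}

\begin{proof}
Sets $S(p,q)\subseteq B(p,q)$ are the monomials outside a monomial ideal
if and only if the following hold.
\begin{enumerate}
\item[(a)] If $(a,b)\in S(p+1,q)$, then each of $(a,b)$ and $(a-1,b)$ that
lies in $B(p,q)$ belongs to $S(p,q)$.
\item[(b)] If $(a,b)\in S(p,q+1)$, then each of $(a,b)$ and $(a,b-1)$ that
lies in $B(p,q)$ belongs to $S(p,q)$.
\end{enumerate}
For diagrams, (a) and (b) are equivalent to \eqref{nested}. So it suffices
to turn any family that satisfies (a) and (b) into a family of diagrams of
the same sizes that satisfies (a) and (b).

Push the cells of every row of every $S(p,q)$ to the left. Condition (b)
consists of inclusions between rows, so it is preserved. For (a), let $r$
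and $r'$ be the numbers of cells in row $b$ of $S(p,q)$ and of
$S(p+1,q)$. If $r=p$, there is nothing to check. Otherwise the first row
misses a nonempty set $E$ of positions, and the second misses
$E\cup(E+1)$. Hence $p+1-r'\ge p-r+1$, that is, $r'\le r$, and (a) is
preserved.

Now push the cells of every column down. By symmetry this also preserves
(a) and (b). The column sizes were weakly decreasing after the first step,
so the resulting sets are diagrams.
\end{proof}

The growth of a Hilbert function in one direction forces columns to be
full.

\begin{lemma}\label{growth}
Suppose that a Ferrers system has
$|\lambda(p,q+K)|-|\lambda(p,q)|\ge uK$, where $K\ge1$ and $u$ is a
positive real number. Then $\lambda(p,q)\supseteq B(\lceil u\rceil,q)$.
\end{lemma}

\begin{proof}
By \eqref{nested}, the diagram $\lambda(p,q+K)$ has at least $uK$ cells in
the rows $q,\ldots,q+K-1$. Row $q$ is the longest of these rows, so it has
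at least $\lceil u\rceil$ cells. The cells below them lie in
$\lambda(p,q+K)\cap B(p,q)$, and hence in $\lambda(p,q)$.
\end{proof}

\section{Strip conditions on a partition and its conjugate}

In this section we introduce the combinatorial problem behind our results
and reduce 3-SAT to it.

\begin{definition}
A {\em strip system} $\Sigma$ consists of integers $W\ge2$ and
$0\le N\le W^2$, together with integers $\sigma_x,\alpha_x,\tau_y,\beta_y$
for $2\le x,y\le W$, such that
\[
1\le\sigma_x<x,\quad 0\le\alpha_x\le(x-\sigma_x)W,\quad
1\le\tau_y<y,\quad 0\le\beta_y\le(y-\tau_y)W.
\]
A {\em solution} of $\Sigma$ is a diagram $\mu\subseteq B(W,W)$ with
$|\mu|=N$ such that, for all $x$ and $y$,
\[
P_\mu(x)-P_\mu(\sigma_x)\le\alpha_x,\qquad
Q_\mu(y)-Q_\mu(\tau_y)\le\beta_y.
\]
Let $K\ge1$ be an integer. A {\em $K$-approximate solution} is a diagram
$\lambda\subseteq B(KW,KW)$ with $|\lambda|\ge(N-1)K^2$ such that, for all
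$x$ and $y$,
\[
P_\lambda(Kx)-P_\lambda(K\sigma_x)\le(\alpha_x+1)K^2,\qquad
Q_\lambda(Ky)-Q_\lambda(K\tau_y)\le(\beta_y+1)K^2.
\]
\end{definition}

\subsection{The strip system of a formula}

Let $\varphi$ be a Boolean formula in conjunctive normal form with
$n\ge1$ variables and $r\ge1$ clauses. We assume that each clause is a
list of three literals, with repetitions allowed. Deciding whether such a
formula is satisfiable is NP-complete \cite{GJ}. Put
\[
T=1+3n+12r,\qquad g=12T,\qquad W=1+4g(n+r).
\]

We divide the columns $1,\ldots,W-1$ into $n+r$ consecutive {\em sites} of
width $4g$. The first $n$ sites belong to the variables and the last $r$
belong to the clauses. Site $s$ begins at column $w_s=1+4g(s-1)$. A
variable site has {\em height} $3$, and a clause site has height $12$. The
{\em base} $z_s$ of site $s$ is $1$ plus the sum of the heights of all
later sites. Each site has a list of {\em patterns}:
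\[
\begin{array}{ll}
\text{variable:} & \text{false }(3,1,1,1),\qquad \text{true }(2,2,2,0);\\[2pt]
\text{clause:} & \text{first }(12,4,4,4),\qquad \text{second }(9,9,3,3),
\qquad \text{third }(8,8,8,0).
\end{array}
\]
A choice of one pattern for each site defines a {\em standard diagram}.
Column $0$ has height $W$. If site $s$ has the pattern
$(c_1,c_2,c_3,c_4)$, then it consists of $g$ columns of height $z_s+c_1$,
followed by $g$ columns of each of the heights $z_s+c_2$, $z_s+c_3$ and
$z_s+c_4$. These heights are weakly decreasing and lie between $1$ and
$T$.

The patterns of a site all have the same sum. Hence all standard diagrams
$\mu$ have the same size $N$ and the same values $P_\mu(w_s)$. They also
satisfy $P_\mu(1)=Q_\mu(1)=W$. Within a site, $P_\mu$ depends only on the
pattern of that site. Define
\[
U(x)=\max\{P_\mu(x)\mid\mu\text{ is standard}\}\qquad(0\le x\le W).
\]

\medskip
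\noindent{\em Variable sites.}
If site $s$ belongs to the variable $v$, we put
\[
\port(\neg v)=w_s+g,\qquad \port(v)=w_s+3g.
\]
At $t=g,2g,3g$, the quantity $P_\mu(w_s+t)-P_\mu(w_s)-tz_s$ takes the
values $3g,4g,5g$ for the false pattern and $2g,4g,6g$ for the true
pattern. Thus, for each literal $\ell$ and each standard $\mu$,
\begin{equation}\label{ports}
U(\port(\ell))-P_\mu(\port(\ell))=
\begin{cases}
0&\text{if the pattern makes $\ell$ true,}\\
g&\text{otherwise,}
\end{cases}
\end{equation}
and
\begin{equation}\label{notconcave}
U(\port(\neg v))+U(\port(v))=2U(w_s+2g)+g.
\end{equation}

\medskip
\noindent{\em Clause sites.}
Let site $s$ belong to the clause $C$. Put
\[
y_C=z_s+6,\qquad M_C=P_\mu(w_s)-w_sy_C+6g,
\]
where $\mu$ is any standard diagram. Note that $y_C\le T$ and
$M_C\ge 6g$. For $l=1,2,3$, let $F_l$ be the function on $[0,4g]$ that is
linear on $[0,lg]$ and on $[lg,4g]$, with $F_l(0)=F_l(4g)=0$ and
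$F_l(lg)=6g$. If $\mu$ has the $l^{th}$ pattern at site $s$, then
\begin{equation}\label{tent}
P_\mu(w_s+t)-(w_s+t)y_C=M_C-6g+F_l(t)\qquad(0\le t\le4g).
\end{equation}
The columns to the left of the site are higher than $y_C$, and those to
the right are lower. So $P_\mu(x)-xy_C\le M_C-6g$ outside the site. By
\eqref{legendre}, every standard diagram satisfies
\begin{equation}\label{rowvalue}
Q_\mu(y_C)=N-M_C.
\end{equation}
The three {\em zones} of $C$ are the sets of integers
\[
Z_{C,l}=\{w_s+t \mid |t-lg|\le g/6\}\qquad(l=1,2,3).
\]

\begin{lemma}\label{zones}
Let $C$ be a clause with site $s$.
\begin{enumerate}
\item[$(i)$] If $w_s+t\in Z_{C,l}$, then $F_l(t)\ge5g$, and
$F_l(t)\ge F_{l'}(t)+g$ for $l'\ne l$.
\item[$(ii)$] We have $U(x)-xy_C\le M_C$ for all $x$. If $x$ lies in no
zone of $C$, then $U(x)-xy_C\le M_C-g/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The slopes of $F_1$, $F_2$ and $F_3$ are $(6,-2)$, $(3,-3)$ and $(2,-6)$.
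On the first zone $F_1\ge5g$ and $F_2,F_3\le7g/2$. On the second zone
$F_2\ge11g/2$ and $F_1,F_3\le13g/3$. The third zone is symmetric to the
first. This proves $(i)$.

Every slope has absolute value at least $2$, so $F_l\le6g-g/3$ outside the
$l^{th}$ zone. Now $(ii)$ follows from \eqref{tent} and the sentence after
it.
\end{proof}

\begin{definition}
The strip system $\Sigma_\varphi$ has the numbers $W$ and $N$ above and
the following data.
\begin{enumerate}
\item[$(i)$] If $x\in Z_{C,l}$, then $\sigma_x$ is the port of the
$l^{th}$ literal of $C$. For all other $x$ we put $\sigma_x=1$. In both
cases $\alpha_x=U(x)-U(\sigma_x)$.
\item[$(ii)$] We put $\tau_y=1$ for all $y$. For each clause $C$ we put
$\beta_{y_C}=N-M_C-W$. For all other $y$ we put $\beta_y=(y-1)W$, which
imposes no condition.
\end{enumerate}
\end{definition}

We have $\sigma_x<x$ because the variable sites come first. The increments
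of $U$ lie between $0$ and $W$, which gives the required bounds on
$\alpha_x$. The bounds on $\beta_{y_C}$ follow from \eqref{rowvalue}.
Clearly $\Sigma_\varphi$ can be computed from $\varphi$ in polynomial
time.

\subsection{Solutions and truth assignments}

\begin{proposition}\label{complete}
Fix a truth assignment.
\begin{enumerate}
\item[$(i)$] If it satisfies $\varphi$, then $\Sigma_\varphi$ has a
solution $\mu$ such that $P_\mu(\port(\ell))=U(\port(\ell))$ for every
true literal $\ell$.
\item[$(ii)$] If it satisfies every clause except $C$, then the system
obtained from $\Sigma_\varphi$ by replacing $\beta_{y_C}$ with $(y_C-1)W$
has a solution.
\end{enumerate}
\end{proposition}

\begin{proof}
$(i)$ Give each variable site the pattern named by its truth value. For
each clause, choose $l$ so that the $l^{th}$ literal is true, and give its
site the $l^{th}$ pattern. Let $\mu$ be the resulting standard diagram.
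The row conditions hold by \eqref{rowvalue}.

Put $\delta=U-P_\mu$, so that $\delta\ge0$. The column conditions say that
$\delta(x)\ge\delta(\sigma_x)$. We have $\delta(1)=0$, and by
\eqref{ports} the function $\delta$ vanishes at the ports of true
literals. So it remains to consider $x\in Z_{C,l}$ where the $l^{th}$
literal of $C$ is false. Then $\delta(\sigma_x)=g$. The site of $C$ does
not have the $l^{th}$ pattern, so $\delta(x)\ge g$ by
Lemma~\ref{zones}$(i)$.

$(ii)$ Proceed as in $(i)$, but use the heights $(6,6,6,6)$ at the site of
$C$. They have the same sum as the three patterns, and they replace $F_l$
in \eqref{tent} by $0$. Hence $\delta\ge0$ on this site, and
$\delta\ge5g$ on its zones. The column conditions at the other sites and
the row conditions of the other clauses are not affected.
\end{proof}

Let $\lambda$ be a $K$-approximate solution of $\Sigma_\varphi$. We say
that a literal $\ell$ is {\em marked} by $\lambda$ if
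\[
P_\lambda(K\port(\ell))\ge\bigl(U(\port(\ell))-T-3\bigr)K^2.
\]

\begin{proposition}\label{sound}
Let $\lambda$ be a $K$-approximate solution of $\Sigma_\varphi$. Then no
two complementary literals are both marked, and every clause contains a
marked literal. In particular, $\varphi$ is satisfiable.
\end{proposition}

\begin{proof}
For $1\le x\le W$ put $\delta(x)=U(x)-P_\lambda(Kx)/K^2$. A literal $\ell$
is marked exactly when $\delta(\port(\ell))\le T+3$. Since
$\lambda\subseteq B(KW,KW)$, we have $\delta(1)\ge0$. The column
conditions say that
\begin{equation}\label{deltas}
\delta(x)\ge\delta(\sigma_x)-1\qquad(2\le x\le W).
\end{equation}
Hence $\delta(x)\ge-1$ if $x$ lies in no zone. This includes the ports, so
$\delta(x)\ge-2$ for every $x$.

Let $v$ be the variable of site $s$. By \eqref{concave} and
\eqref{notconcave},
\[
\delta(\port(\neg v))+\delta(\port(v))\ge g+2\delta(w_s+2g)\ge g-2>2(T+3).
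\]
So $v$ and $\neg v$ are not both marked.

Now let $C$ be a clause. We have $Q_\lambda(K)\le WK^2$, so the row
condition at $y_C$ gives $Q_\lambda(Ky_C)\le(N-M_C+1)K^2$. Since
$|\lambda|\ge(N-1)K^2$, formula \eqref{legendre} provides an integer $u$
with
\[
P_\lambda(u)-uKy_C\ge(M_C-2)K^2.
\]
The right side is positive, so $u>0$, and we may assume $u\le KW$. Put
$x=\lceil u/K\rceil$. Then $P_\lambda(Kx)\ge P_\lambda(u)$ and
$Kx\le u+K$. Therefore
\[
P_\lambda(Kx)/K^2-xy_C\ge M_C-2-y_C\ge M_C-2-T,
\]
which we rewrite as
\[
\delta(x)\le\bigl(U(x)-xy_C-M_C\bigr)+T+2.
\]
If $x$ were in no zone of $C$, then Lemma~\ref{zones}$(ii)$ would give
$\delta(x)\le T+2-g/3=2-3T<-2$, which is impossible. So $x\in Z_{C,l}$ for
some $l$, and the same lemma gives $\delta(x)\le T+2$. By \eqref{deltas},
$\delta(\sigma_x)\le T+3$. Thus the $l^{th}$ literal of $C$ is marked.

Any assignment that makes the marked literals true satisfies $\varphi$.
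\end{proof}

\section{The Hilbert function associated to a strip system}

In this section we fix a strip system $\Sigma$ and an integer $K\ge1$, and
we build a table from them. Each strip condition will be enforced along a
short segment of bidegrees.

We first add two conditions, which will keep a diagram inside its box, by
putting
\[
\sigma_{W+1}=\tau_{W+1}=W,\qquad \alpha_{W+1}=\beta_{W+1}=0.
\]
Set
\[
L=2W^2,\qquad D=K(L+2W),\qquad q_x=K\bigl(L+2(W+1-x)\bigr)
\quad(2\le x\le W+1).
\]
For $2\le x,y\le W+1$ define the {\em segments}
\[
A_x=\{(Kx,q)\mid q_x\le q\le q_x+K\},\qquad
A'_y=\{(p,Ky)\mid q_y\le p\le q_y+K\}.
\]
They lie in $\{1,\ldots,D\}^2$. Since $q_x=q_{x+1}+2K$ and
$q_x\ge KL>K(W+1)$, points of different segments are incomparable.

Consider a point of $\{1,\ldots,D\}^2$ that lies on no segment. We call it
{\em high} if it is greater than a point of some segment, and {\em low}
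otherwise. Within $\{1,\ldots,D\}^2$, a point greater than a high point is
high, and a point greater than a point of a segment is either high or on
the same segment. Every high point $(p,q)$ has $p\ge K$ and $q\ge KL$, or
else $q\ge K$ and $p\ge KL$. The point $(D,D)$ is high.

\begin{definition}\label{thetable}
For $p,q\ge1$ put
\[
h(p,q)=
\begin{cases}
pq&\text{if $(p,q)$ is low,}\\
K\sigma_xq+K^2\alpha_x&\text{if $(p,q)\in A_x$,}\\
K\tau_yp+K^2\beta_y&\text{if $(p,q)\in A'_y$,}\\
K^2N&\text{if $(p,q)$ is high,}\\
0&\text{if $p>D$ or $q>D$.}
\end{cases}
\]
The {\em table of $\Sigma$ at scale $K$} is
$H_{\Sigma,K}(i,j)=h(i+1,j+1)$. It has size $D-1$.
\end{definition}

For a diagram $\mu$, let $K\mu$ be the diagram obtained by replacing each
cell with a $K\times K$ square of cells.

\begin{proposition}\label{realize}
If $\mu$ is a solution of $\Sigma$, then there is a Ferrers system with
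$|\lambda(p,q)|=h(p,q)$ for all $p,q\ge1$ and with $\lambda(D,D)=K\mu$.
\end{proposition}

\begin{proof}
At low points put $\lambda(p,q)=B(p,q)$. If $p>D$ or $q>D$, put
$\lambda(p,q)=\emptyset$.

Next consider $A_x$. The diagram
$\bigl(K\mu\cap B(Kx,KW)\bigr)\cup B(K\sigma_x,KW)$ has at most
$K^2\alpha_x$ cells in the columns $K\sigma_x,\ldots,Kx-1$, while
$B(Kx,KW)$ has at least that many. Adding cells one at a time, we find a
diagram $\kappa_x$ between these two that has exactly $K^2\alpha_x$ cells
in those columns. Put
\[
\lambda(p,q)=B(K\sigma_x,q)\cup\kappa_x\qquad\text{for }(p,q)\in A_x.
\]
The definition on $A'_y$ is obtained by exchanging rows and columns.

At a high point the box $B(p,q)$ may miss part of $K\mu$. We make up the
difference in the first $K$ columns or rows. List the cells of the first
$K$ columns row by row, from the bottom up and from left to right. Every
initial part of this list is a diagram. For $p\ge K$, let $E_p$ be the
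shortest initial part for which
\[
\nu(p)=\bigl(K\mu\cap B(p,KW)\bigr)\cup E_p
\]
has $K^2N$ cells. Then $E_p$ occupies at most $KN\le KL$ rows, so
$\nu(p)\subseteq B(p,KL)$. Moreover $E_{p'}\subseteq E_p$ for $p'\ge p$,
and $\nu(p)=K\mu$ for $p\ge KW$. Define $\nu'(q)$ in the same way with
rows and columns exchanged. At a high point put
\[
\lambda(p,q)=\nu(p)\ \text{ if }q\ge KL,\qquad
\lambda(p,q)=\nu'(q)\ \text{ if }p\ge KL.
\]
If both cases apply, then both give $K\mu$.

All these diagrams have the required sizes, and it remains to check
\eqref{nested} for $(p,q)\le(p',q')$. There is nothing to prove if $(p,q)$
is low, or if $p'>D$ or $q'>D$. By symmetry, two cases remain.

Suppose that $(p,q)\in A_x$. If $(p',q')\in A_x$, then the inclusion is
clear. Otherwise $(p',q')$ is high and $q'\ge KL$, so
$\lambda(p',q')=\nu(p')$. Each cell of $\nu(p')\cap B(p,q)$ lies in $K\mu$,
and hence in $\kappa_x$, or else lies in the first $K$ columns, and hence
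in $B(K\sigma_x,q)$.

Suppose that $(p,q)$ is high and $q\ge KL$. Then the same is true of
$(p',q')$, and $\nu(p')\cap B(p,q)\subseteq\nu(p)$ because
$E_{p'}\subseteq E_p$.
\end{proof}

The converse holds even in the presence of errors.

\begin{proposition}\label{extract}
Let $0\le\eta\le K^2/(120W^4)$. Suppose that a Ferrers system satisfies
\[
\bigl|\,|\lambda(p,q)|-h(p,q)\bigr|\le\eta\qquad(1\le p,q\le D).
\]
Then $\lambda(D,D)$ has at most $108W^4\eta$ cells outside $B(KW,KW)$, and
the diagram $\lambda(D,D)\cap B(KW,KW)$ is a $K$-approximate solution of
$\Sigma$.
\end{proposition}

\begin{proof}
Put $\theta=\lambda(D,D)$ and $\Lambda=D/K$. Then $\Lambda\le3W^2$ and
$\Lambda\le2L$.

Fix $x$ with $2\le x\le W+1$, and let $(p,q)=(Kx,q_x)$. We have
$h(p,q+K)-h(p,q)=K^2\sigma_x$. So Lemma~\ref{growth} applies with
$u=K\sigma_x-2\eta/K$. It shows that the first $K\sigma_x$ columns of
$\lambda(p,q)$ contain at least
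\[
uq\ge K\sigma_xq-2\Lambda\eta
\]
cells. Since $|\lambda(p,q)|\le K\sigma_xq+K^2\alpha_x+\eta$, the other
columns contain at most $K^2\alpha_x+3\Lambda\eta$ cells. By
\eqref{nested},
\begin{equation}\label{strip}
\#\{(a,b)\in\theta\mid K\sigma_x\le a<Kx,\ b<q_x\}
\le K^2\alpha_x+3\Lambda\eta.
\end{equation}
The same holds for the row conditions, with the coordinates exchanged.

For $x=W+1$, inequality \eqref{strip} says that $\theta$ has at most
$3\Lambda\eta$ cells in the rectangle $KW\le a<K(W+1)$, $b<KL$. Moving a
rectangle up or to the right cannot increase the number of cells of a
diagram in it. The part of $B(D,D)$ with $a\ge KW$ is covered by
$2\Lambda$ such translates. So $\theta$ has at most $6\Lambda^2\eta$ cells
with $a\ge KW$, and likewise at most $6\Lambda^2\eta$ cells with
$b\ge KW$. The total is at most $108W^4\eta$.

Since $|\theta|\ge K^2N-\eta$, the diagram $\theta\cap B(KW,KW)$ has at
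least $K^2N-109W^4\eta\ge(N-1)K^2$ cells. Finally, $q_x\ge KW$ and
$3\Lambda\eta\le K^2$, so \eqref{strip} and its analog for rows give the
remaining conditions.
\end{proof}

\section{Recognizing multi-graded Hilbert functions}

We now combine the last two sections. For a formula $\varphi$, write
$H_{\varphi,K}$ for the table of $\Sigma_\varphi$ at scale $K$.

\subsection{Algebras and ACM sets of points}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\varepsilon\le1$. Given $\varphi$, construct
$\Sigma_\varphi$ and put
\[
K=(1080\,W^8)^{\lceil1/\varepsilon\rceil}.
\]
The table $H=H_{\varphi,K}$ has size $d=D-1$, where $K\le D\le3KW^2$. For
fixed $\varepsilon$ it can be written down in time polynomial in the
length of $\varphi$. Moreover,
\[
d^{2-\varepsilon}\le\frac{9K^2W^4}{K^{\varepsilon}}\le\frac{K^2}{120W^4}.
\]

If $\varphi$ is satisfiable, then $H$ is a Hilbert function by
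Propositions~\ref{complete}$(i)$, \ref{realize} and~\ref{ferrers}.
Conversely, suppose that some ideal $I$ has
$|H(i,j)-H_{R/I}(i,j)|\le d^{2-\varepsilon}$ for all $i,j\le d$. By
Propositions~\ref{ferrers} and~\ref{extract}, the system $\Sigma_\varphi$
has a $K$-approximate solution. So $\varphi$ is satisfiable by
Proposition~\ref{sound}. This proves $(ii)$. Part $(i)$ follows from
$(ii)$ and Lemma~\ref{inNP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
Part $(i)$ is Proposition~\ref{easy}. For $(ii)$, let $H$ be one of the
tables in the preceding proof, and extend it by zero to $\N^k$. Then
$H(e_1)=H(e_2)=2$ and $H(e_i)=0$ for $i>2$. If $R_{\um}/I$ has this
Hilbert function, then the quotient of $R_{\um}$ by the linear forms in
$I$ is isomorphic to $R$. Conversely, every quotient of $R$ is a quotient
of $R_{\um}$. So the problem for $R_{\um}$ is NP-hard, and it is in NP by
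Lemma~\ref{inNP}.
\end{proof}

We turn to points, and assume for this purpose that $\kk$ is algebraically
closed of characteristic zero. A finite set of points in $\pnk$ is
{\em ACM} if its $\N^k$-graded coordinate ring is Cohen--Macaulay. For
$H:\N^k\to\N$, extended by zero to $\mathbb{Z}^k$, put
\[
\Delta H(\bi)=\sum_{\bj\in\{0,1\}^k}(-1)^{j_1+\cdots+j_k}H(\bi-\bj).
\]

\begin{theorem}[Van Tuyl \cite{VT2}]\label{vantuyl}
A function $H$ is the Hilbert function of an ACM set of distinct points in
$\pnk$ if and only if $\Delta H$ is the Hilbert function of an artinian
$\N^k$-graded quotient of $R_{(n_1,\ldots,n_k)}$.
\end{theorem}

By \cite[Section~4]{VT1}, the Hilbert function of a set of points is
constant in each coordinate direction beyond its border. So we specify a
candidate by its values on a box $\{0,\ldots,d\}^k$, with the convention
that $H(\bi)$ does not change when each $i_l$ is replaced by
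$\min\{i_l,d\}$.

\begin{corollary}\label{acm}
Fix positive integers $n_1,\ldots,n_k$. Consider the problem of deciding
whether a function is the Hilbert function of an ACM set of distinct
points in $\pnk$. It can be solved in polynomial time if at most one $n_i$
exceeds $1$, and it is NP-complete otherwise.
\end{corollary}

\begin{proof}
The function $\Delta H$ vanishes outside the box, and each of $H$ and
$\Delta H$ can be computed from the other in polynomial time. Now apply
Theorems~\ref{vantuyl} and~\ref{dichotomy}.
\end{proof}

\begin{remark}
By \cite{BFS}, the fine $h$-vectors of Cohen--Macaulay complexes that are
balanced of type $(d,d)$ are exactly the functions on $\{0,\ldots,d\}^2$
that count, by bidegree, the monomials of a multicomplex with variables of
two colors. Our tables have $H(1,0)=H(0,1)=2$. So it is NP-hard to
recognize these $h$-vectors as well, although only two colors are used.
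\end{remark}

\subsection{Local conditions and Hilbert schemes}

It remains to prove Theorem~\ref{unconditional}. For both parts we take
$K=1$.

\begin{proof}[Proof of Theorem~\ref{unconditional}$(i)$]
We may assume $s\ge1$. Let $\varphi$ consist of the $s+1$ clauses
\[
v_1,\qquad \neg v_1\vee v_2,\qquad\ldots,\qquad \neg v_{s-1}\vee v_s,
\qquad \neg v_s,
\]
with literals repeated so that each clause has length three. This formula
is not satisfiable. By Propositions~\ref{ferrers}, \ref{extract}
and~\ref{sound}, the table $H_{\varphi,1}$ is not a Hilbert function.

For each clause $C$ there is an assignment that satisfies all the other
clauses. By Propositions~\ref{complete}$(ii)$, \ref{realize}
and~\ref{ferrers}, the table becomes a Hilbert function when
$\beta_{y_C}$ is replaced by $(y_C-1)W$. This changes the function $h$ of
Definition~\ref{thetable} only on the segment $A'_{y_C}$. These $s+1$
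segments are disjoint, so any $s$ points avoid one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unconditional}$(ii)$]
Let $\varphi$ consist of the clauses $v_i\vee\neg v_i\vee\neg v_i$ for
$1\le i\le n$. Every assignment satisfies it. We have $W=O(n^2)$, so
$H=H_{\varphi,1}$ has size $O(n^4)$. The closed points of the Hilbert
scheme form the set $\mathcal{H}$ of ideals $I$ with $H_{R/I}=H$, which is
closed in a finite product of Grassmannians. For $I\in\mathcal{H}$ and
$0\le x\le W$, put
\[
c_I(x)=\min_{0\ne z\in R_{1,0}}
\dim_{\kk}\bigl(R/(I+(z^{D-x}))\bigr)_{D-1,D-1}.
\]
The minimum is attained for general $z$. By semicontinuity, every set of
the form $\{I\mid c_I(x)\le t\}$ is open in $\mathcal{H}$.

Use the lexicographic order with $x_1>y_1>x_0>y_0$. Let $J$ be the initial
ideal of $\gamma I$ for a general
$\gamma\in\mathrm{GL}_2\times\mathrm{GL}_2$. We use two standard facts
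about this bigeneric initial ideal in characteristic zero (see
\cite{ACD}). The monomials of $J$ are stable under replacing a factor
$x_0$ by $x_1$, or a factor $y_0$ by $y_1$. If $I$ is a monomial ideal
with this stability property, then $J=I$.

By the first fact, the monomials outside $J$ form a Ferrers system. Let
$\theta_I$ be its diagram at $(D,D)$. It has $N$ cells.
Proposition~\ref{extract}, with $\eta=0$, shows that $\theta_I$ lies in
$B(W,W)$ and is a $1$-approximate solution of $\Sigma_\varphi$.

In degree $(D-1,D-1)$, the multiples of $x_0^{D-x}$ are the monomials
whose cells have $a<x$. They are smaller than all other monomials of that
degree. Hence the dimension of $R/(\gamma I+(x_0^{D-x}))$ in this degree
is the number of cells of $\theta_I$ with $a\ge x$. In other words,
\[
c_I(x)=N-P_{\theta_I}(x).
\]
It follows that, for each literal, the ideals $I$ for which $\theta_I$
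marks that literal form an open subset of $\mathcal{H}$.

By Proposition~\ref{sound}, the diagram $\theta_I$ marks exactly one of
$v_i$ and $\neg v_i$ for each $i$. So $\mathcal{H}$ is a disjoint union of
$2^n$ open sets, indexed by the truth assignments. Given an assignment,
Propositions~\ref{complete}$(i)$ and~\ref{realize} produce a Ferrers
system whose diagram at $(D,D)$ marks all the true literals. The
corresponding monomial ideal is stable in the above sense, so by the
second fact it lies in the open set indexed by that assignment. Thus all
$2^n$ open sets are nonempty.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACD} A. Aramova, K. Crona, E. De Negri,
Bigeneric initial ideals, diagonal subalgebras and bigraded Hilbert
functions. J. Pure Appl. Algebra {\bf 150} (2000), 215--235.

\bibitem{BS} D. Bayer, M. Stillman,
Computation of Hilbert functions.
J. Symbolic Comput. {\bf 14} (1992), 31--50.

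\bibitem{BFS} A. Bj\"orner, P. Frankl, R. Stanley,
The number of faces of balanced Cohen--Macaulay complexes and a
generalized Macaulay theorem. Combinatorica {\bf 7} (1987), 23--34.

\bibitem{CR} Y. Cid-Ruiz,
Disconnected multigraded Hilbert schemes on $\pr^2\times\pr^1$.
Preprint (2026), arXiv:2608.07704.

\bibitem{Fa} G. Favacchio,
The Hilbert function of bigraded algebras in $k[\pr^1\times\pr^1]$.
arXiv:1609.06950.

\bibitem{Fr} A. Frohmader,
Flag $f$-vectors of colored complexes.
J. Combin. Theory Ser. A {\bf 119} (2012), 937--941.

\bibitem{GJ} M. R. Garey, D. S. Johnson,
{\it Computers and Intractability}. Freeman, San Francisco, 1979.

\bibitem{GMR} A. V. Geramita, P. Maroscia, L. G. Roberts,
The Hilbert function of a reduced $k$-algebra.
J. London Math. Soc. (2) {\bf 28} (1983), 443--452.

\bibitem{HS} M. Haiman, B. Sturmfels,
Multigraded Hilbert schemes.
J. Algebraic Geom. {\bf 13} (2004), 725--769.

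\bibitem{Ha} R. Hartshorne,
Connectedness of the Hilbert scheme.
Inst. Hautes \'Etudes Sci. Publ. Math. {\bf 29} (1966), 5--48.

\bibitem{Ma} F. S. Macaulay,
Some properties of enumeration in the theory of modular systems.
Proc. London Math. Soc. (2) {\bf 26} (1927), 531--555.

\bibitem{Pa} K. Pardue,
Deformation classes of graded modules and maximal Betti numbers.
Illinois J. Math. {\bf 40} (1996), 564--585.

\bibitem{Sa} F. Santos,
Non-connected toric Hilbert schemes.
Math. Ann. {\bf 332} (2005), 645--665.

\bibitem{VT1} A. Van Tuyl,
The border of the Hilbert function of a set of points in $\pnk$.
J. Pure Appl. Algebra {\bf 176} (2002), 223--247.

\bibitem{VT2} A. Van Tuyl,
The Hilbert functions of ACM sets of points in $\pnk$.
J. Algebra {\bf 264} (2003), 420--441.

\end{thebibliography}

\end{document}
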